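\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\dar}{{\downarrow}}
\newcommand{\cc}{\mathsf{c\!c}}
\newcommand{\cmb}[1]{\mathsf{#1}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Dn}{\mathcal{D}}
\newcommand{\Bool}{\mathsf{B}}
\newcommand{\QP}{\mathsf{QP}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}. \nopagebreak}{\nopagebreak\hfill\rule{2mm}{3mm}\medskip}

\title{Krivine Triposes and Principal Downsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent We give a short, elementary proof of the theorem of van Oosten and Zou that Krivine triposes are, up to equivalence, the Booleanizations of relative realizability triposes with respect to a subobject of 1. The sets of stacks of an abstract Krivine structure form a filtered opca in which every negated downset is principal, and the theorem can be read off from this. We also extend their family of non-localic Boolean subtriposes of the Kleene-Vesley tripos.
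\end{abstract}

\noindent{\bf Keywords}: classical realizability, relative realizability, ordered partial combinatory algebras, abstract Krivine structures, Boolean triposes.

\section*{Introduction}

Streicher \cite{Str} brought Krivine's classical realizability \cite{Kri} into topos theory by associating a Boolean tripos to every abstract Krivine structure (aks). Van Oosten and Zou \cite{OZ} then determined which triposes arise in this way (see also \cite{Zou}, and \cite{Ste} for a related construction). They are {\em exactly the subtriposes of relative realizability triposes given by local operators of the form $((-)\to U)\to U$.}

One half of this theorem builds an aks from a filtered opca and a downset $U$. For the other half, the proof in \cite{OZ} passes through several general results. It starts from Streicher's theorem that an aks gives a Boolean tripos. Hofstra's characterization of triposes among basic combinatorial objects \cite{Hof} then provides a pseudo-algebra for the downset monad. The algebra map is shown to be an applicative morphism, and hence to preserve finite meets, which gives a geometric inclusion. Finally, $U$ is obtained from the classification of Boolean subtoposes \cite[A4.5.21]{Joh}.

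The proof below uses none of these results. We work with the opca of {\em all\/} sets of stacks, instead of the biorthogonally closed ones, and let $U$ consist of its least element. Then every downset of the form $X\to U$ is principal, by the definition of application. In the other direction, $\cc$ shows that principal downsets are stable under double negation. So the Booleanization consists of the principal predicates, and these form the Krivine tripos. Each of the five axioms of an aks is used once, and the only outside tool is combinatory completeness.

The opca of sets of stacks is not new. It underlies Miquel's implicative algebra of an aks \cite{Miq} and is spelled out in \cite{FM}; an application with an exact adjoint was also studied in \cite{FGM}. That it gives Streicher's tripos is known too \cite{Str,FFGMM}, and we include the short proof. That $\cc$ realizes double negation elimination is basic to \cite{Kri}. Our contribution is to see that this opca makes the representation theorem immediate. For the first half of the theorem we keep the construction of \cite{OZ}, with two economies. Stacks are built from pairs, as in continuation semantics \cite{SR}, so that no coding of numbers or sequences is needed. And the equivalence is given directly by the map from falsity values to truth values. (This half is also a case of Miquel's later and much more general theorem that every Boolean tripos on Set is a Krivine tripos \cite{Miq2}.)

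Section~\ref{opcas} fixes notation, and section~\ref{krivine} proves the theorem. In a last subsection, which the main proof does not need, we extend the non-localic examples of \cite{OZ} from discrete sets $U$ to sets of any cardinality below the continuum.

\section{Filtered opcas and triposes}\label{opcas}

Application associates to the left. For possibly undefined expressions, $M\preceq N$ means that if $N$ is defined, then $M$ is defined and $M\leq N$. A statement $M\leq N$ or $M\in X$ includes the assertion that $M$ is defined.

\begin{definition}\label{opca}\em An {\em opca\/} \cite{HO} is a poset $A$ with a partial application such that $ab\preceq a'b'$ whenever $a\leq a'$ and $b\leq b'$, and with elements $\cmb{k},\cmb{s}$ such that for all $a,b,c$,
$$\cmb{k}ab\leq a,\qquad \cmb{s}ab\text{ is defined},\qquad \cmb{s}abc\preceq ac(bc).$$
A {\em filtered opca\/} $(A,A')$ has in addition a subset $A'$, the {\em filter}, which is closed under application and contains a choice of $\cmb{k}$ and $\cmb{s}$.
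\end{definition}

We use {\em combinatory completeness\/} \cite{HO,Oos}. For every term $M$ built by application from variables $x_1,\ldots,x_n$ and elements of $A'$, there is an element $e=\langle x_1\cdots x_n\rangle M$ of $A'$ such that $ea_1\cdots a_{n-1}$ is always defined and $ea_1\cdots a_n\preceq M[a_1,\ldots,a_n]$. In particular, $A'$ contains pairing combinators, with $\cmb{p}_0(\cmb{p}ab)\leq a$ and $\cmb{p}_1(\cmb{p}ab)\leq b$.

Let $\Dn A$ be the set of downsets of $A$. For a set $I$ we have two preorders of predicates:
\begin{itemize}
\item $[I,A]$ consists of the functions $I\to A$, with $\phi\leq\psi$ if some $e\in A'$ satisfies $e\phi(i)\leq\psi(i)$ for all $i$;
\item $[I,\Dn A]$ consists of the functions $I\to\Dn A$, with $\phi\leq\psi$ if some $e\in A'$ satisfies $ea\in\psi(i)$ for all $i$ and all $a\in\phi(i)$.
\end{itemize}
In either case we say that $e$ {\em realizes\/} the inequality. Reindexing is by composition, and $[-,\Dn A]$ is the tripos of the relative realizability topos ${\sf RT}(A',A)$.

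Operations on predicates are applied pointwise, and so commute with reindexing. Such an operation is an equivalence of indexed preorders if, for each $I$, it is an {\em embedding\/} (it preserves and reflects the order) and is surjective up to isomorphism. Since application is monotone, the passage to principal downsets, $\phi\mapsto\dar\phi$, is an embedding $[I,A]\to[I,\Dn A]$.

Fix a downset $U$. For any $X\subseteq A$, put
$$\neg X\;=\;(X\to U)\;=\;\{b\in A\mid ba\in U\text{ for all }a\in X\}.$$
This is a downset, and $\neg X=\neg\dar X$. The element $\langle xy\rangle yx$ realizes $\phi\leq\neg\neg\phi$. If $e$ realizes $\phi\leq\psi$, then $\langle yx\rangle y(ex)$ realizes $\neg\psi\leq\neg\phi$. Hence $\neg\neg\neg\psi\cong\neg\psi$.

\begin{definition}\label{bool}\em A predicate $\phi\in[I,\Dn A]$ is {\em stable\/} if $\phi\cong\neg\neg\phi$; equivalently, if it is isomorphic to some $\neg\psi$. The {\em Booleanization\/} $\Bool(A,A',U)$ is the full indexed sub-preorder of $[-,\Dn A]$ on the stable predicates.
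\end{definition}

This is the definition of \cite{OZ}, and its meaning for toposes is standard. The downset $U$ is a subobject of 1 in ${\sf RT}(A',A)$, and $\Bool(A,A',U)$ is the tripos of the subtopos of sheaves for $((-)\to U)\to U$. In the closed subtopos determined by $U$, falsity is $U$ and implication is unchanged, so this is the Booleanization of that closed subtopos.

\begin{remark}\label{trivial}\em Call an indexed preorder {\em trivial\/} if any two predicates on the same set are isomorphic. Then $\Bool(A,A',U)$ is trivial precisely when $U$ meets $A'$. Indeed, if $u\in U\cap A'$ then $\cmb{k}(\cmb{k}u)$ realizes every inequality $\phi\leq\neg\psi$. Conversely, if $e$ realizes $\neg\emptyset\leq\neg A$ over a one-point set, then $e\cmb{k}\cmb{k}\in U\cap A'$.
\end{remark}

\section{Krivine triposes and Booleanizations}\label{krivine}

\begin{definition}[Streicher]\label{aks}\em An {\em aks\/} has a set $\Lambda$ of terms, a set $\Pi$ of stacks, and a relation $\perp$ between them, the pole. It has total operations $t{\cdot}u\in\Lambda$, $t.\pi\in\Pi$ and $k_\pi\in\Lambda$, for $t,u\in\Lambda$ and $\pi\in\Pi$. It has a set $\QP\subseteq\Lambda$ of quasi-proofs, closed under $t{\cdot}u$, with distinguished members $\cmb{K},\cmb{S},\cc$. The axioms, in which $t.u.\pi$ means $t.(u.\pi)$, are:
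$$\begin{array}{lrcl}
{\rm (S1)} & t\perp u.\pi & \Longrightarrow & t{\cdot}u\perp\pi\\
{\rm (S2)} & t\perp\pi & \Longrightarrow & \cmb{K}\perp t.u.\pi\\
{\rm (S3)} & (t{\cdot}v){\cdot}(u{\cdot}v)\perp\pi & \Longrightarrow & \cmb{S}\perp t.u.v.\pi\\
{\rm (S4)} & t\perp k_\pi.\pi & \Longrightarrow & \cc\perp t.\pi\\
{\rm (S5)} & t\perp\pi & \Longrightarrow & k_\pi\perp t.\rho
\end{array}$$
\end{definition}

For $\alpha\subseteq\Pi$, let $|\alpha|$ be the set of terms orthogonal to every stack in $\alpha$. For $L\subseteq\Lambda$, let $L^\perp$ be the set of stacks orthogonal to every term in $L$, and let $L.\alpha=\{t.\pi\mid t\in L,\ \pi\in\alpha\}$. We order $\Pow(\Pi)$ by {\em reverse\/} inclusion and define
$$\alpha\beta=\{\pi\mid u.\pi\in\alpha\text{ for all }u\in|\beta|\},\qquad
\Phi=\{\alpha\mid |\alpha|\cap\QP\neq\emptyset\}.$$
Thus
\begin{equation}\label{adj}
\alpha\beta\leq\gamma\quad\Longleftrightarrow\quad\alpha\supseteq|\beta|.\gamma
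\end{equation}

Streicher uses only the {\em closed\/} sets, those $\alpha$ which equal $\overline{\alpha}=|\alpha|^\perp$. His application $\alpha\bullet\beta$ is the closure of $\{\pi\mid t\perp u.\pi\text{ for all }t\in|\alpha|,\,u\in|\beta|\}$, which for closed $\alpha$ is $\overline{\alpha\beta}$. The {\em Krivine tripos\/} of the aks has as predicates on $I$ the functions from $I$ to closed sets, with $\phi\leq\psi$ if some closed $\varepsilon\in\Phi$ satisfies $\varepsilon\bullet\phi(i)\leq\psi(i)$ for all $i$. We shall not assume that it is a tripos.

\begin{lemma}\label{stacks} For every aks:
\begin{itemize}
\item[i)] $(\Pow(\Pi),\Phi)$ is a filtered opca, with total application.
\item[ii)] $\phi\leq\psi$ in $[I,\Pow(\Pi)]$ if and only if some quasi-proof is orthogonal to $u.\pi$ for all $i\in I$, $u\in|\phi(i)|$ and $\pi\in\psi(i)$.
\item[iii)] The Krivine tripos is equivalent to $[-,\Pow(\Pi)]$.
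\end{itemize}
\end{lemma}
\begin{proof} i) Application is monotone, because $\beta\leq\beta'$ implies $|\beta|\subseteq|\beta'|$. By (S1),
\begin{equation}\label{mp}
t\in|\alpha|\text{ and }u\in|\beta|\quad\Longrightarrow\quad t{\cdot}u\in|\alpha\beta|,
\end{equation}
so $\Phi$ is closed under application. It contains $\cmb{k}=\{\cmb{K}\}^\perp$ and $\cmb{s}=\{\cmb{S}\}^\perp$. By (\ref{adj}), the inequality $\cmb{k}\alpha\beta\leq\alpha$ says that $\cmb{K}$ is orthogonal to $|\alpha|.|\beta|.\alpha$, which holds by (S2). Likewise, $\cmb{s}\alpha\beta\gamma\leq\alpha\gamma(\beta\gamma)$ says that $\cmb{S}$ is orthogonal to $|\alpha|.|\beta|.|\gamma|.(\alpha\gamma(\beta\gamma))$, which holds by (\ref{mp}) and (S3).

ii) By (\ref{adj}), an element of $\Phi$ realizes $\phi\leq\psi$ just when it contains the set $\bigcup_i|\phi(i)|.\psi(i)$. There is such an element just when this set is itself in $\Phi$.

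iii) We have $\overline{\alpha}\leq\alpha$ and $|\overline{\alpha}|=|\alpha|$. So $\cmb{i}=\langle x\rangle x$ satisfies $\cmb{i}\alpha=\cmb{i}\overline{\alpha}\leq\overline{\alpha}\leq\alpha$, and every $\phi$ is isomorphic to $\overline{\phi}$. On predicates with closed values the two preorders agree. For if $\varepsilon$ is a realizer in $[I,\Pow(\Pi)]$, then $\overline{\varepsilon}$ is one in Streicher's sense, as $\overline{\varepsilon}\bullet\alpha\leq\varepsilon\alpha$. And if $\varepsilon$ is a realizer in Streicher's sense, then $\langle x\rangle\cmb{i}(\varepsilon x)$ is one in $[I,\Pow(\Pi)]$, as $\cmb{i}(\varepsilon\alpha)\leq\overline{\varepsilon\alpha}=\varepsilon\bullet\alpha$.
\end{proof}

\begin{theorem}\label{toaks} Let $(A,A')$ be a filtered opca and $U\subseteq A$ a downset. There is an aks with $\Lambda=\Pi=A$ and $\QP=A'$ whose Krivine tripos is equivalent to $\Bool(A,A',U)$.
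\end{theorem}
\begin{proof} Let $t.\pi=\cmb{p}t\pi$, and let $t\perp\pi$ mean $t\pi\in U$. Write $\langle x.z\rangle M$ for $\langle w\rangle M[\cmb{p}_0w,\cmb{p}_1w]$, so that $(\langle x.z\rangle M)(t.\pi)\preceq M[t,\pi]$. Longer patterns such as $x.y.z$ are treated in the same way, with iterated projections. Define
$$\begin{array}{rcll}
t{\cdot}u & = & \cmb{m}tu & \text{where }\cmb{m}=\langle xyz\rangle\, x(y.z)\\
k_\pi & = & \cmb{r}\pi & \text{where }\cmb{r}=\langle zw\rangle\, \cmb{p}_0wz\\
\cmb{K} & = & \langle x.y.z\rangle\, xz\\
\cmb{S} & = & \langle x.y.v.z\rangle\, ((x{\cdot}v){\cdot}(y{\cdot}v))z\\
\cc & = & \langle x.z\rangle\, x(k_z.z)
\end{array}$$
The operations are total, and $A'$ is closed under $t{\cdot}u$ and contains $\cmb{K},\cmb{S},\cc$. Each axiom has the form $t\perp\pi\Rightarrow t'\perp\pi'$, and the definitions are chosen so that $t'\pi'\preceq t\pi$. Since $U$ is a downset, we have an aks.

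In this aks $|\alpha|=\neg\alpha$. By lemma~\ref{stacks} ii), $\phi\leq\psi$ holds in $[I,\Pow(\Pi)]$ if and only if some $e\in A'$ satisfies
$$e(u.\pi)\in U\qquad\text{for all }i\in I,\ u\in\neg\phi(i),\ \pi\in\psi(i).$$
For such $e$, the element $\cmb{m}e$ realizes $\neg\phi\leq\neg\psi$ in $[I,\Dn A]$. Conversely, if $f$ realizes $\neg\phi\leq\neg\psi$, then $\langle x.z\rangle fxz$ is such an $e$. So $\phi\mapsto\neg\phi$ is an embedding $[I,\Pow(\Pi)]\to[I,\Dn A]$. As $\Pi=A$, its image consists of all negated predicates, which up to isomorphism are the stable ones. Now apply lemma~\ref{stacks} iii).
\end{proof}

\begin{theorem}\label{fromaks} The Krivine tripos of any aks is equivalent to $\Bool(\Pow(\Pi),\Phi,U)$, where $U=\{\Pi\}$.
\end{theorem}
\begin{proof} Since $\Pi$ is the least element of $\Pow(\Pi)$, $U$ is a downset. By lemma~\ref{stacks}, and because $\dar$ is an embedding, it suffices to show that the stable predicates are, up to isomorphism, those of the form $\dar\phi$.

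For $X\subseteq\Pow(\Pi)$, (\ref{adj}) says that $\beta\in\neg X$ if and only if $\beta\supseteq|\alpha|.\Pi$ for all $\alpha\in X$. In other words,
\begin{equation}\label{principal}
\neg X\;=\;\dar\Bigl(\,\bigcup_{\alpha\in X}|\alpha|.\Pi\Bigr).
\end{equation}
So every stable predicate is isomorphic to some $\dar\phi$.

Conversely, we claim that $\{\cc\}^\perp\in\Phi$ realizes $\neg\neg\dar\phi\leq\dar\phi$ for every $\phi$. Let $\beta\in\neg\neg\dar\alpha$. By (\ref{adj}) we must show that $\cc\perp t.\pi$ for $t\in|\beta|$ and $\pi\in\alpha$. By (S5), the set $\gamma=\{k_\pi\}^\perp$ contains $|\alpha|.\Pi$, so $\gamma\in\neg\dar\alpha$. Hence $\beta\gamma=\Pi$. As $k_\pi\in|\gamma|$, it follows that $k_\pi.\pi\in\beta$. So $t\perp k_\pi.\pi$, and (S4) gives $\cc\perp t.\pi$.
\end{proof}

Theorems~\ref{toaks} and~\ref{fromaks}, with remark~\ref{trivial}, give the main result.

\begin{theorem}[van Oosten and Zou]\label{main} Up to equivalence, the Krivine triposes are exactly the Booleanizations $\Bool(A,A',U)$, with $(A,A')$ a filtered opca and $U$ a downset of $A$. In any such representation, $U\cap A'=\emptyset$ if and only if the tripos is nontrivial. Accordingly, the topos of any aks is the Booleanization of a closed subtopos of some ${\sf RT}(A',A)$.
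\end{theorem}

\begin{remark}\em 1. In \cite{OZ} the condition $U\cap A'=\emptyset$ is part of the statement. By remark~\ref{trivial}, this presupposes that the tripos is nontrivial. By theorem~\ref{fromaks}, that is the usual consistency condition on an aks: no quasi-proof is orthogonal to every stack.

2. The aks in \cite{OZ} has the coded finite sequences as its stacks. The last paragraph of the proof of theorem~\ref{toaks} applies to that aks too, with head and tail in place of $\cmb{p}_0$ and $\cmb{p}_1$. To see that the image still contains every $\neg\psi$ up to isomorphism, replace each $a\in\psi(i)$ by the one-element sequence $[a]$.

3. Streicher's theorem that an aks gives a Boolean tripos is now a consequence of theorem~\ref{fromaks}, since Booleanizations are Boolean triposes.
\end{remark}

\subsection{Krivine triposes which are not localic}

Let $\mathcal{K}_2$ be Kleene's pca of functions $\mathbb{N}\to\mathbb{N}$, with the filter ${\rm Rec}$ of recursive functions. Its recursive elements act as the Turing functionals. In \cite{OZ} it is shown that $\Bool(\mathcal{K}_2,{\rm Rec},U)$ is not localic when $U$ is a discrete set of nonrecursive functions. Here $U$ must be nonempty, since $U=\emptyset$ gives the tripos of subsets. Discrete subspaces of $\mathbb{N}^{\mathbb{N}}$ are countable, so the next theorem contains that result. Its proof combines the criterion and the search argument of \cite{OZ} with Spector's method of splitting trees \cite{Spe}.

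\begin{theorem} Let $U\subseteq\mathcal{K}_2$ be a nonempty set of nonrecursive functions, of cardinality less than $2^{\aleph_0}$. Then $\Bool(\mathcal{K}_2,{\rm Rec},U)$ is not localic.
\end{theorem}
\begin{proof} Suppose it is equivalent to $I\mapsto H^I$ for a locale $H$. Then an inequality of predicates holds as soon as it holds at each index separately. Let $D$ be the set of functions which compute some element of $U$. For each $a\in D$ there is a recursive $b$ with $ba\in U$, and $\cmb{k}b$ realizes $\neg\emptyset\leq\neg\{a\}$. So a single recursive $f$ realizes this for all $a\in D$. Then $e=f\cmb{k}$ is recursive, and $ea\in U$ for all $a\in D$.

Say that a finite sequence $\sigma$ {\em gives $v$ at $n$\/} if the computation of $(ea)(n)$, for $a$ extending $\sigma$, reads only $\sigma$ and returns $v$. This relation is decidable. A {\em splitting\/} of $\sigma$ is a pair of extensions $\sigma_0,\sigma_1$ which give different values at some $n$; such extensions are incompatible.

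Every $\sigma$ has a splitting. Otherwise, take $a\in D$ extending $\sigma$, for instance $\sigma$ followed by an element of $U$. We could compute $(ea)(n)$ by searching for any extension of $\sigma$ which gives a value at $n$. But $ea\in U$ is not recursive.

So splittings can be found by a fixed effective search. Given $x\in 2^{\mathbb{N}}$, start with the empty sequence, and at step $j$ replace the current $\sigma$ by the member $\sigma_{x(j)}$ of its first splitting. The limit is a function $T(x)$. It computes $x$, since $\sigma_0$ and $\sigma_1$ are incompatible at each step. Hence $x\in D$ implies $T(x)\in D$, and so $eT(x)\in U$. If $x\neq y$, then $T(x)$ and $T(y)$ extend the two members of one splitting. Therefore $x\mapsto eT(x)$ is an injection $D\cap 2^{\mathbb{N}}\to U$.

But $D\cap 2^{\mathbb{N}}$ has cardinality $2^{\aleph_0}$: interleave a binary code for an element of $U$ with an arbitrary binary sequence. This is a contradiction.
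\end{proof}

\end{document}
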